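\documentclass[11pt, reqno]{amsart}
\usepackage{amsmath,amssymb,mathtools}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem-main}{Main Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\newtheorem*{question-motivating}{Motivating Question}

\newcommand{\gh}{\mathrm{GH}}
\newcommand{\vr}[2]{\mathrm{VR}(#1;#2)}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\dis}{dis}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title[Gromov--Hausdorff distances and subdivided cubes]{Gromov--Hausdorff distances, subdivided cubes,\\ and Vietoris--Rips complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Adams et al.\ bounded the Gromov--Hausdorff distance between the spheres $S^n$ and $S^k$ from below, using the scale at which the Vietoris--Rips complex of $S^n$ first receives an odd map from $S^k$.
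We prove their theorem at full strength in two paragraphs, starting from the definitions.
The point is that an odd function $S^k\to S^n$, read off at the vertices of a subdivided cube, is already a simplicial map into the Vietoris--Rips complex.
No covering, partition of unity, or intermediate Vietoris--Rips complex is needed.
We also give a separate one-paragraph proof of the Gromov--Hausdorff bound alone, which avoids the ``helmet trick'' and applies to spaces with no symmetry.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

The Gromov--Hausdorff distance $d_{\gh}(X,Y)$ records how closely two metric spaces can be placed inside a third.
A lower bound has to exclude all placements at once, which is difficult even for round spheres.
Lim, M\'emoli, and Smith~\cite{LMS} obtained lower bounds for spheres from a quantitative Borsuk--Ulam theorem of Dubins and Schwarz~\cite{DS}.
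Adams et al.~\cite{polymath} then strengthened these bounds by means of the Vietoris--Rips complexes $\vr{S^n}{r}$ and the following constants.

\begin{definition}[{\cite[Definition~1.1]{polymath}}]
Given integers $0\le n\le k$, let $c_{n,k}$ be the infimum of the scales $r\ge 0$ at which there is a continuous odd map $S^k\to\vr{S^n}{r}$.
\end{definition}

Their argument turns a discontinuous function into a continuous one in two stages.
An invariant partition of unity maps $S^k$ into the Vietoris--Rips complex of a finite net, and the function then maps that complex into a Vietoris--Rips complex of $S^n$.
Neither the net nor its complex appears in the conclusion.

\begin{question-motivating}
Can one pass from a function $S^k\to S^n$ to a continuous map $S^k\to\vr{S^n}{r}$ in a single step?
\end{question-motivating}

One can, and this gives a simpler proof of the main result of~\cite{polymath}.

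\begin{theorem-main}[Adams et al.~\cite{polymath}]
If $0\le n\le k$, then
\[
2\cdot d_{\gh}(S^n,S^k)\ \ge\ \inf\{\dis(f)\mid f\colon S^k\to S^n\textnormal{ is an odd function}\}\ \ge\ c_{n,k}.
\]
\end{theorem-main}

The first inequality is the helmet trick of~\cite[Lemma~5.5]{LMS}.
We claim no new idea there, but we prove it directly from the definition of $d_{\gh}$.

The simplification lies in the second inequality.
The partition of unity in~\cite{polymath} serves to carry $S^k$ into a simplicial complex with small simplices.
But $S^k$ is itself such a complex, once we view it as the surface of a finely subdivided cube.
The values of $f$ at the vertices then define a simplicial map, which is automatically continuous and odd.
All that remains is to estimate the length of an edge.
Remark~\ref{rem:comparison} compares the two proofs step by step.

Later papers such as~\cite{LMW1,LMW2} quote only the outer inequality $2\cdot d_{\gh}(S^n,S^k)\ge c_{n,k}$.
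In Section~\ref{sec:outer} we show that this inequality needs neither distortion nor the helmet trick.
It is the case $X=S^k$, $g=\mathrm{id}$, $s=0$ of the following result.

\begin{theorem}
\label{thm:outer}
Let $0\le n\le k$ and $s\ge 0$.
Suppose that a bounded metric space $X$ admits a continuous map $g\colon S^k\to X$ with $d_X(g(x),g(-x))\ge\pi-s$ for all $x\in S^k$.
Then $2\cdot d_{\gh}(S^n,X)\ge c_{n,k}-s$.
\end{theorem}

Sections~\ref{sec:related} and~\ref{sec:background} contain earlier work and definitions.
The whole proof of the Main Theorem is in Section~\ref{sec:proof}, and it does not depend on the later sections.
In Section~\ref{sec:ds} the same subdivided cube recovers the generalized Dubins--Schwarz inequality of~\cite{polymath}.

\section{Related work}
\label{sec:related}

We group earlier work by which of three subjects it connects: Gromov--Hausdorff distances (GH), Borsuk--Ulam theorems (BU), and Vietoris--Rips complexes (VR).

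\subsection*{VR--GH}
Functions of small distortion send Vietoris--Rips simplices to Vietoris--Rips simplices at a slightly larger scale.
This observation underlies the stability of persistent homology~\cite{CDO}, and both~\cite{polymath} and our proof make the same estimate.
The partition of unity in~\cite{polymath} comes from work on the stability of metric thickenings; see~\cite{AMMW}.

\subsection*{GH--BU}
The reduction to odd functions is due to Lim, M\'emoli, and Smith~\cite{LMS}.
Labeling the vertices of a fine symmetric triangulation is a classical device, familiar from Tucker's lemma~\cite[Section~2.3]{Matousek}, and the surface of a cube serves as the sphere in~\cite{MW}.
Combined with linear interpolation in Euclidean space, this device gives a known proof of the Dubins--Schwarz theorem; see the appendix of~\cite{LMS}, which follows a suggestion in~\cite{Matousek}.
That proof is the closest ancestor of ours.
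We interpolate in the Vietoris--Rips complex instead.

\subsection*{BU--VR}
Lim, M\'emoli, and Wang~\cite[Proposition~2.3]{LMW1} bound $c_{n,k}$ from above by mapping the boundary of a cross-polytope simplicially to $\vr{S^n}{r}$, with vertex labels taken from a projective code.
A similar construction is in Adams, Bush, and Frick~\cite[proof of Theorem~2]{ABF}.
Our map is of the same kind, with a finer triangulation and with labels supplied by an arbitrary odd function.

\subsection*{GH--BU--VR}
The methods of~\cite{polymath} have been extended to finite group actions in~\cite{LM} and to nonembeddability problems in~\cite{AFHSS}.
Both papers work with metric thickenings, which are spaces of measures.
Thickenings do not by themselves shorten the proof of the Main Theorem: pushing measures forward along $f$ agrees with $f$ on Dirac masses, so it is discontinuous whenever $f$ is.
The proof in~\cite{polymath} is the simplest earlier one that we know.

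The outer inequality is an equality for $n=1$~\cite{HJ}, and it is strict for each $n\ge3$ once $k$ is large~\cite{LMW1}.
Further values of $c_{n,k}$ are computed in~\cite{LMW2}.

\section{Background and notation}
\label{sec:background}

We follow the conventions of~\cite{polymath}.
\begin{itemize}
\item \emph{Maps} are continuous, while \emph{functions} need not be.
\item A function $f$ between spaces with involutions $x\mapsto -x$ is \emph{odd} if $f(-x)=-f(x)$ for all $x$.
\item The unit sphere $S^n\subset\R^{n+1}$ carries the metric $d(x,x')=\arccos\langle x,x'\rangle$, so that
\begin{equation}
\label{eq:antipode}
d(-x,x')=d(x,-x')=\pi-d(x,x').
\end{equation}
\end{itemize}

\subsection{Background on the Gromov--Hausdorff distance}
For bounded metric spaces $X$ and $Y$, the distance $d_{\gh}(X,Y)$ is the infimum of the numbers $\eta>0$ with the following property.
Some metric space $Z$ contains isometric copies of $X$ and $Y$ such that each point of either copy is at distance less than $\eta$ from a point of the other.
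The \emph{distortion} of a function $f\colon X\to Y$ is
\[
\dis(f)\coloneqq\sup_{x,x'\in X}\bigl|d_Y(f(x),f(x'))-d_X(x,x')\bigr|.
\]

\subsection{Background on Vietoris--Rips complexes}
The simplices of $\vr{S^n}{r}$ are the nonempty finite subsets of $S^n$ of diameter at most $r$.
We use the same symbol for a complex and its geometric realization.
Points of $\vr{S^n}{r}$ are thus formal convex combinations $\sum_i\lambda_i[y_i]$, and the involution sends such a point to $\sum_i\lambda_i[-y_i]$.

A function on vertices is \emph{simplicial} if it takes simplices to simplices.
It then extends linearly to a map of complexes.
When the involutions are simplicial and the function is odd on vertices, the extension is odd by linearity.

\section{Proof of the Main Theorem}
\label{sec:proof}

\begin{proof}[Proof of the first inequality]
Let $\eta>d_{\gh}(S^n,S^k)$, and place both spheres in a space $Z$ as in the definition.
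Let $H\subset S^k$ contain exactly one point of each antipodal pair.
For $x\in H$, choose $f(x)\in S^n$ within distance $\eta$ of $x$, and set $f(-x)\coloneqq-f(x)$.
This defines an odd function $f\colon S^k\to S^n$.
By the triangle inequality in $Z$, the difference
\[
d(f(x),f(x'))-d(x,x')
\]
has absolute value at most $2\eta$ when $x,x'\in H$.
By~\eqref{eq:antipode}, negating $x$ or $x'$ only changes the sign of this difference.
Hence $\dis(f)\le 2\eta$, and we let $\eta$ decrease to $d_{\gh}(S^n,S^k)$.
\end{proof}

\begin{proof}[Proof of the second inequality]
Let $f\colon S^k\to S^n$ be an odd function, and let $N$ be a positive integer.
The integer grid cuts the boundary of $[-N,N]^{k+1}$ into unit $k$-cubes.
Let $T_N$ be the barycentric subdivision, whose simplices are spanned by the centers of nested faces of these cubes.
Negation preserves the grid, so it acts simplicially on $T_N$, and $p(x)\coloneqq x/\|x\|$ is an odd homeomorphism $T_N\to S^k$.
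An edge $vw$ of $T_N$ lies in a unit $k$-cube, so its length is at most $\sqrt k$.
Along this edge $\|Dp(x)\|\le 1/\|x\|\le 1/N$, and so
\begin{equation}
\label{eq:mesh}
d(p(v),p(w))\le\sqrt k/N.
\end{equation}
Therefore $f(p(v))$ and $f(p(w))$ are at distance at most $\dis(f)+\sqrt k/N$.
In other words, $v\mapsto f(p(v))$ is an odd simplicial map
\[
S^k\cong T_N\longrightarrow\vr{S^n}{\dis(f)+\sqrt k/N}.
\]
Hence $c_{n,k}\le\dis(f)+\sqrt k/N$, and we let $N\to\infty$.
\end{proof}

\begin{remark}
\label{rem:comparison}
The proof of the second inequality in~\cite[Lemmas~3.5 and~4.1]{polymath} has four steps:
\begin{enumerate}
\item choose a finite symmetric $\tfrac{\varepsilon}{2}$-covering $X\subset S^k$;
\item obtain an invariant partition of unity subordinate to the balls about $X$, by passing to projective space;
\item use it to define $S^k\to\vr{X}{\varepsilon}$, and verify that this is well defined, continuous, and odd;
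\item compose with the simplicial map $\vr{X}{\varepsilon}\to\vr{S^n}{\dis(f)+\varepsilon}$ induced by $f$.
\end{enumerate}
We keep only the estimate behind step (4).
Steps (1)--(3) are replaced by the radial projection of one explicit complex, and no compactness argument or approximation theorem takes their place.
For the first inequality,~\cite{polymath} cites the distortion and codistortion formula of Kalton and Ostrovskii~\cite{KO} together with~\cite[Lemma~5.5]{LMS}.
The proof above is complete without either citation.
\end{remark}

\section{A lower bound without the helmet trick}
\label{sec:outer}

The helmet trick makes a function odd before it is made continuous.
For the outer inequality we may reverse this order, because inside a simplex we can symmetrize by taking a midpoint.
The weights below form a partition of unity, as in~\cite{polymath,AMMW}, but they are indexed by points of $S^n$ and need no invariance.

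\begin{proof}[Proof of Theorem~\ref{thm:outer}]
Let $\eta>d_{\gh}(S^n,X)$, and place $S^n$ and $X$ in a space $Z$ as in the definition.
The compact set $g(S^k)$ is covered by the open $\eta$-balls about the points of some finite set $A\subset S^n$.
For $x\in S^k$ and $a\in A$, let $\lambda_a(x)$ be the weight $\max\{0,\eta-d_Z(g(x),a)\}$, normalized so that $\sum_a\lambda_a(x)=1$.
Put
\[
F(x)\coloneqq\tfrac12\sum_{a\in A}\lambda_a(x)\,[a]+\tfrac12\sum_{a\in A}\lambda_a(-x)\,[-a].
\]
Two vertices with positive weight in the same sum are within $2\eta$ of each other.
If $\lambda_a(x)>0$ and $\lambda_b(-x)>0$, then
\[
d(a,b)\ge d_X(g(x),g(-x))-2\eta\ge\pi-s-2\eta,
\]
so $d(a,-b)\le2\eta+s$ by~\eqref{eq:antipode}.
Thus $F(x)\in\vr{S^n}{2\eta+s}$.
The function $F$ involves finitely many vertices with continuous weights, so it is continuous, and the formula shows that $F(-x)=-F(x)$.
Hence $c_{n,k}\le2\eta+s$, and we let $\eta$ decrease to $d_{\gh}(S^n,X)$.
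\end{proof}

\begin{remark}
Suppose that $X$ has a continuous involution moving every point by at least $\pi-s$, and that there is an odd map $S^k\to X$.
Then Theorem~\ref{thm:outer} applies, whether or not the involution is an isometry.
For the outer inequality, this is an extension of the kind requested in~\cite[Question~8.5]{polymath}.
\end{remark}

\section{Generalized Dubins--Schwarz inequality}
\label{sec:ds}

The \emph{modulus of discontinuity} $\delta(f)$ of a function $f\colon S^k\to S^n$ is the infimum of the numbers $r$ for which the open sets $U$ with $\diam(f(U))\le r$ cover $S^k$~\cite{DS}.
The simplicial map of Section~\ref{sec:proof} also gives the lower bound in~\cite[Theorem~1.3]{polymath}.

\begin{theorem}[Adams et al.~\cite{polymath}]
If $0\le n\le k$ and $f\colon S^k\to S^n$ is an odd function, then $\delta(f)\ge c_{n,k}$.
\end{theorem}

\begin{proof}
Let $r>\delta(f)$, and choose $N$ so that $\sqrt k/N$ is less than a Lebesgue number of the cover above.
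By~\eqref{eq:mesh}, the endpoints of each edge of $T_N$ project into a common member of this cover.
So $v\mapsto f(p(v))$ is an odd simplicial map $T_N\to\vr{S^n}{r}$, and $c_{n,k}\le r$.
\end{proof}

\section{Conclusion and Questions}
\label{sec:conclusion}

The Main Theorem rests on two elementary properties of spheres: the identity~\eqref{eq:antipode}, and the existence of symmetric triangulations with short edges.
The Borsuk--Ulam theorem is needed only afterwards, to bound $c_{n,k}$ from below.
Each half of the proof suggests a question that we leave open.

\begin{question}
The proof of the first inequality uses that points of $S^k$ lie near $S^n$, but not that points of $S^n$ lie near $S^k$.
Is this inequality nevertheless an equality for all $k\ge n$?
\end{question}

\begin{question}
Let $k>n\ge 1$.
Is there always an $N$ for which $T_N$ admits an odd simplicial map to $\vr{S^n}{r}$ at the exact scale $r=c_{n,k}$?
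\end{question}

\begin{thebibliography}{99}

\bibitem{polymath}
H.~Adams, J.~Bush, N.~Clause, F.~Frick, M.~G\'omez, M.~Harrison, R.~A. Jeffs, E.~Lagoda, S.~Lim, F.~M\'emoli, M.~Moy, N.~Sadovek, M.~Superdock, D.~Vargas-Rosario, Q.~Wang, and L.~Zhou.
Gromov--Hausdorff distances, Borsuk--Ulam theorems, and Vietoris--Rips complexes.
arXiv:2301.00246. To appear in \emph{Algebr. Geom. Topol.}

\bibitem{ABF}
H.~Adams, J.~Bush, and F.~Frick.
The topology of projective codes and the distribution of zeros of odd maps.
\emph{Michigan Math. J.}, 2024.

\bibitem{AFHSS}
H.~Adams, F.~Frick, M.~Harrison, N.~Sadovek, and M.~Superdock.
Quantifying discontinuity.
arXiv:2511.07636.

\bibitem{AMMW}
H.~Adams, F.~M\'emoli, M.~Moy, and Q.~Wang.
The persistent topology of optimal transport based metric thickenings.
arXiv:2109.15061.

\bibitem{CDO}
F.~Chazal, V.~de~Silva, and S.~Oudot.
Persistence stability for geometric complexes.
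\emph{Geom. Dedicata}, 173, 2014.

\bibitem{DS}
L.~E. Dubins and G.~Schwarz.
Equidiscontinuity of Borsuk--Ulam functions.
\emph{Pacific J. Math.}, 95(1), 1981.

\bibitem{HJ}
M.~Harrison and R.~A. Jeffs.
Quantitative upper bounds on the Gromov--Hausdorff distance between spheres.
arXiv:2309.11237.

\bibitem{KO}
N.~J. Kalton and M.~I. Ostrovskii.
Distances between Banach spaces.
\emph{Forum Math.}, 11(1), 1999.

\bibitem{LM}
S.~Lim and F.~M\'emoli.
The $G$-Gromov--Hausdorff distance and equivariant topology.
arXiv:2506.15414.

\bibitem{LMS}
S.~Lim, F.~M\'emoli, and Z.~Smith.
The Gromov--Hausdorff distance between spheres.
\emph{Geom. Topol.}, 27, 2023. arXiv:2105.00611.

\bibitem{LMW1}
S.~Lim, F.~M\'emoli, and Q.~Wang.
Gromov--Hausdorff distances between spheres: asymptotics and Vietoris--Rips coindex bounds.
arXiv:2609.07778.

\bibitem{LMW2}
S.~Lim, F.~M\'emoli, and Q.~Wang.
The first plateau for the Vietoris--Rips coindex of spheres.
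arXiv:2612.10355.

\bibitem{Matousek}
J.~Matou\v{s}ek.
\emph{Using the Borsuk--Ulam Theorem}.
Springer, 2003.

\bibitem{MW}
M.~D. Meyerson and A.~H. Wright.
A new and constructive proof of the Borsuk--Ulam theorem.
\emph{Proc. Amer. Math. Soc.}, 73(1), 1979.

\end{thebibliography}

\end{document}
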